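# Increasing unions of complex manifolds: the hyperbolic quotient and its models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be an increasing union of complex manifolds whose Fridman radii do not collapse. We prove that the Kobayashi quotient of $M$ is a hyperbolic manifold, and that in corank one $M$ is a $\mathbb C$-bundle over it. We describe the limit models for convex domains, strongly pseudoconvex polyhedra and piecewise Levi-flat domains in every dimension. We also show that the hyperbolic manifolds exhausted by the symmetrized polydisc $\mathbb G_n$ correspond bijectively to the partitions of $n$.

## 1. Introduction

Let $M=\bigcup M_j$ be a complex $n$-manifold, with $M_j\subset M_{j+1}$ open and connected. If every $M_j$ is biholomorphic to $\Omega$, we say that $\Omega$ *exhausts* $M$. We write $d_Y$, $F_Y$ and $B_Y(y,r)$ for the Kobayashi pseudodistance, metric and balls of $Y$. The unit disc is $\Delta$, and $\mathbb B=\mathbb B^n$ is the unit ball.

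### Previous results

- Fornæss and Sibony [FS] treated hyperbolic $\Omega$ with $\Omega/\operatorname{Aut}\Omega$ compact. The zero set of $F_M$ is then a vector bundle, whose rank is called the *corank*. In corank zero $M\cong\Omega$, and in corank one $M$ is a $\mathbb C$-bundle over a retract of $\Omega$. Behrens [Be] treated strongly pseudoconvex $\Omega$.
- Balakumar, Borah, Mahajan and Verma [BBMV, Theorems 1.1, 1.2] proved analogues for Levi corank one domains, smooth convex domains, and strongly pseudoconvex polyhedra in $\mathbb C^2$. For hyperbolic $M$ they also treated simply connected piecewise Levi-flat domains in $\mathbb C^2$, following [FW]. They showed that a bounded domain exhausted by $\mathbb G_n$ is $\mathbb G_n$ or has a proper correspondence to $\Delta^n$. They left the non-hyperbolic case open for these last two classes. Other hyperbolic cases are in [NT, NTN].
- Fornæss and Pal [FP] allow varying bounded domains $M_j$ with a common uniform squeezing constant. Their main theorem says that the corank is constant, that $M$ is a bounded domain in corank $0$, and that $M$ is a union of balls in corank $n$. In intermediate corank it gives a "local weak vector bundle structure", without a global base.

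### New results

Following Fridman [Fri], put
$$r_Y(y)=\sup\{r\ge0:\ B_Y(y,r)\text{ lies in an open subset of }Y\text{ biholomorphic to }\mathbb B\}.$$
Clearly $r_Y(y')\ge r_Y(y)-d_Y(y,y')$. Call the exhaustion *non-collapsing* if $\liminf_j r_{M_j}(x)>0$ for each $x\in M$. Call it *uniform* if $\inf_j\inf_{M_j}r_{M_j}>0$.

The exhaustions in [FS] are uniform because $r_\Omega$ is invariant under automorphisms. Those in [FP] are uniform by Lemma 1 below. Our hypotheses require no global holomorphic functions.

**Theorem A.** *Suppose the exhaustion is non-collapsing. Then there are a hyperbolic manifold $Z$ of dimension $n-k$ and a surjective holomorphic submersion $\pi:M\to Z$ with the following properties.*

1. *$d_M=\pi^*d_Z$ and $F_M=\pi^*F_Z$. In particular, $\{F_M=0\}=\ker d\pi$ is a holomorphic vector bundle of rank $k$.*
2. *Each fibre is an increasing union of $k$-balls and has vanishing Kobayashi metric.*
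3. *If $k=1$, then $\pi$ is a locally trivial holomorphic $\mathbb C$-bundle.*
4. *If the exhaustion is uniform, the pointed limit $X$ of the $M_j$, defined in §2, is a complete hyperbolic $n$-manifold, and $Z$ is a holomorphic retract of $X$. If also $k=0$, then $M\cong X$.*

*Conversely, every holomorphic $\mathbb C$-bundle over a hyperbolic manifold has a non-collapsing exhaustion.*

**Corollary B.** *If the $M_j$ have a common uniform squeezing constant, then $Z$ is a retract of a bounded pseudoconvex domain in $\mathbb C^n$. If $k=1$, then $M$ is a holomorphic line bundle over $Z$, and so is Stein. If moreover the $M_j$ are contractible, then $M\cong Z\times\mathbb C$.*

Call a bounded domain $\Omega=\{\rho_1<0,\dots,\rho_N<0\}$ *generic* if, at each boundary point, the forms $\partial\rho_i$ with $\rho_i=0$ are $\mathbb C$-linearly independent. Its *faces* are the hypersurfaces $\{\rho_i=0\}$, taken in a neighbourhood of $\overline\Omega$.

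**Theorem C.** *For each $\Omega\subset\mathbb C^n$ below, $\inf r_\Omega>0$. Hence all of Theorem A applies to every $M$ exhausted by $\Omega$. After passing to a subsequence, either $X\cong\Omega$ or $X$ is as follows.*

**(a)** *If $\Omega$ is convex and contains no complex line, then $X$ is a convex domain which is a local Hausdorff limit of affine images of $\Omega$.*

**(b)** *If $\Omega$ is generic with $C^2$ strongly pseudoconvex faces, then*
$$X\cong\Delta^b\times\{(w,u)\in\mathbb C^a\times\mathbb C^m:\ \operatorname{Re}w_i+H_i(u)<0\ (i\le a),\ \ \operatorname{Re}u_i<0\ (i\le e)\}.$$
*Here $a\ge1$, $a+b+m=n$, $0\le e\le m$, and the $H_i$ are positive definite Hermitian forms.*

**(c)** *If $\Omega$ is generic with $C^\infty$ Levi-flat faces, then $X$ is a flat $\Delta^l$-bundle over a covering of $L$, where $L$ is a complex leaf of a boundary stratum on which $l$ faces meet. If $\Omega$ is simply connected and $M$ is hyperbolic, then $M\cong\Omega$ or $M\cong\Delta^l\times\widetilde L$, where $\widetilde L$ is the universal cover.*

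**(d)** *If $\Omega=\mathbb G_n$, then $X\cong\mathbb G_{n_1}\times\dots\times\mathbb G_{n_r}$ with $\sum n_i=n$.*

Parts (c) and (d) answer the closing question of [BBMV] in all dimensions. Part (a) needs no smoothness or boundedness of $\Omega$ and no completeness of $M$. It also corrects Theorem 1.1(iv) of the arXiv version of [BBMV]; see §6. For (d) we prove the converse.

**Theorem D.** *A hyperbolic manifold is exhausted by $\mathbb G_n$ if and only if it is biholomorphic to $\mathbb G_{n_1}\times\dots\times\mathbb G_{n_r}$ for a partition $n=\sum n_i$. Different partitions give non-biholomorphic manifolds.*

Section 6 shows that Theorem A(3) has no analogue for $k=2$, and that Theorem A(1) can fail for exhaustions by a pseudoconvex domain of finite type.

The retraction argument in §3 follows [FS] and its localization in [FP]. The additional tools are an intrinsic limit space and a lifting lemma for discs. Standard facts on hyperbolicity can be found in [Ko].

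## 2. Limits of pointed manifolds

A *$c$-chart at $y\in Y$* is an injective holomorphic map $\varphi:\mathbb B\to Y$ with $\varphi(0)=y$ and $F_Y(\varphi(z);d\varphi_z v)\ge c|v|$ for all $z,v$. Write $\mathbb B(z,s)$ for a Euclidean ball.

**Lemma 1.** (a) *A $c$-chart satisfies $B_Y(\varphi(z),cs)\subset\varphi(\mathbb B(z,s))$ for $0<s\le1-|z|$. In particular $r_Y(y)\ge c$.*

(b) *Let $U\supset B_Y(y,2\rho)$ be open. Let $g:U\to\mathbb B$ be injective and holomorphic, with $g(y)=0$ and $g(U)\supset s\mathbb B$. Put $t=\tanh\rho$. Then $z\mapsto g^{-1}(stz)$ is an $st^2$-chart. In particular, if $r_Y(y)>2\rho$, there is a $t^2$-chart at $y$.*

*Proof.* (a) A path from $\varphi(z)$ that leaves $\varphi(\mathbb B(z,s))$ has length at least $cs$.

(b) The point $y'=g^{-1}(stz)$ lies in $B_Y(y,\rho)$. So every holomorphic disc centred at $y'$ maps $t\Delta$ into $U$. Cauchy's estimate gives $F_Y(y';\xi)\ge t|dg(\xi)|$. ∎

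Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. In §§2–3, limits in $j$ are taken along $\omega$, and statements involving $j$ are meant for $\omega$-almost all $j$. Locally bounded sequences of holomorphic maps then converge locally uniformly.

Let $(Y_j,y_j)$ be pointed connected complex $n$-manifolds. Consider sequences $x_j\in Y_j$ with $\lim d_{Y_j}(x_j,y_j)<\infty$. Give them the pseudodistance $d=\lim d_{Y_j}$, and identify sequences at distance zero. The resulting ultralimit $\widehat X$ is a complete length space [BH, I.5]. Define the open subset
$$X=\{[x_j]\in\widehat X:\ \lim r_{Y_j}(x_j)>0\}.$$
For $[x_j]\in X$, choose $c$-charts $\varphi_j$ at $x_j$, with $c$ independent of $j$. We call $\varphi(z)=[\varphi_j(z)]$ a *limit chart*.

**Lemma 2.** *The limit charts make $X$ a complex $n$-manifold.*

*Let $N$ be a connected complex manifold. Let $f_j$ be holomorphic maps into $Y_j$, defined on any given compact subset of $N$ for almost all $j$, with $\lim d_{Y_j}(f_j(a),y_j)<\infty$ for some $a$. Then $f=[f_j]:N\to\widehat X$ is continuous. For every limit chart, $\varphi_j^{-1}f_j\to\varphi^{-1}f$ locally uniformly on $f^{-1}(\varphi(\mathbb B))$. In particular, $f$ is holomorphic on $f^{-1}(X)$.*

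*Proof.* The maps $f$ and $\varphi$ are continuous because holomorphic maps decrease distances. By Lemma 1(a), $\varphi$ is injective, takes values in $X$, and maps $\mathbb B(z,s)$ onto a set containing the $d$-ball of radius $cs$ about $\varphi(z)$. So $\varphi$ is an open embedding.

Suppose $f(b)=\varphi(z)$. By Lemma 1(a), the $f_j$ map a fixed neighbourhood of $b$ into $\varphi_j(\mathbb B(z,s))$, where $s<1-|z|$. Montel's theorem gives the stated convergence. Applying this to a second limit chart shows that the transition maps are holomorphic. ∎

**Lemma 3 (lifting discs).** *Let $f:\Delta\to X$ be holomorphic and $0<\rho<1$. There are holomorphic maps $f_j:\rho\Delta\to Y_j$ with $[f_j]=f$. Their $1$-jets at $0$ may be prescribed, provided the prescribed jets converge in a limit chart to the $1$-jet of $f$.*

*Proof.* Cover $K=\rho\overline\Delta$ by finitely many discs $U_a\Subset\Delta$, with $f(\overline U_a)$ in the image of a limit chart $\varphi^a=[\varphi_j^a]$. Choose $0\le\chi_a\in C_c^\infty(U_a)$ with $\sum\chi_a=1$ near $K$ and $\chi_1=1$ near $0$.

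The bundle $f^*TX$ over $\Delta$ has a holomorphic frame. Let $A_a(\zeta)$ be its matrix in the chart $\varphi^a$. For small $w\in\mathbb C^n$ put
$$\Phi_j^a(\zeta,w)=\varphi_j^a\big((\varphi^a)^{-1}f(\zeta)+A_a(\zeta)w\big).$$
Call a sequence of maps of $(\zeta,w)$ *near the identity* if they are smooth, are holomorphic in $w$ on a fixed ball about $0$, and converge uniformly to a map $w+O(|w|^2)$.

By Lemma 2, over $U_a\cap U_b$ we have $\Phi_j^a(\zeta,w)=\Phi_j^b(\zeta,T_j^{ba}(\zeta,w))$, where the $T_j^{ba}$ are holomorphic and near the identity. Hence, over $U_a\cap K$, the maps
$$\Theta_j^a(\zeta,w)=\sum_b\chi_b(\zeta)T_j^{ba}(\zeta,w)$$
are near the identity. So are their inverses $S_j^a$ with respect to $w$, on a smaller ball.

The cocycle identity gives $\Theta_j^b(\zeta,T_j^{ba})=\Theta_j^a$, and therefore $S_j^b=T_j^{ba}(\zeta,S_j^a)$. Thus every small function $u:K\to\mathbb C^n$ defines a map
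$$f_j(\zeta)=\Phi_j^a(\zeta,v_a(\zeta)),\qquad v_a(\zeta)=S_j^a(\zeta,u(\zeta)),$$
which does not depend on $a$. If $u$ is $C^1$, differentiating $u=\Theta_j^a(\zeta,v_a)$ gives
$$\bar\partial u=G_j(\zeta,u)+\partial_w\Theta_j^a\cdot\bar\partial v_a,\qquad G_j(\zeta,w)=\sum_b\bar\partial\chi_b(\zeta)\,S_j^b(\zeta,w).$$
So $f_j$ is holomorphic exactly when $\bar\partial u=G_j(\zeta,u)$.

Since $\sum\bar\partial\chi_b=0$, we have $|G_j|\le C|w|^2+o(1)$. By Cauchy's estimate, $G_j$ has Lipschitz constant at most $C'\varepsilon+o(1)$ in $w$ on $|w|\le\varepsilon$. Also, $G_j$ vanishes for $\zeta$ in a fixed neighbourhood of $0$. On functions vanishing there, the operator
$$Pg(\zeta)=\frac{\zeta^2}{\pi}\int_K\frac{g(\tau)}{\tau^2(\zeta-\tau)}\,dA(\tau)$$
is bounded in the sup norm. It satisfies $\bar\partial Pg=g$, and $Pg$ has zero $1$-jet at $0$.

Let $\ell_j\to0$ be complex affine functions. For each small $\varepsilon$ and almost all $j$, the map $u\mapsto\ell_j+PG_j(\cdot,u)$ is a contraction of the closed $\varepsilon$-ball of $C(K,\mathbb C^n)$. Its fixed point $u_j$ is Hölder continuous, hence $C^1$ in $\rho\Delta$. Since $\varepsilon$ is arbitrary, $u_j\to0$.

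The corresponding $f_j$ are holomorphic, and $[f_j]=f$. Near $0$ we have $v_1=u_j$, so the choice of $\ell_j$ prescribes the jet. ∎

It follows that
$$d(f(\zeta),f(\zeta'))\le d_\Delta(\zeta,\zeta')\quad\text{for every holomorphic }f:\Delta\to X.\tag{1}$$
Suppose $\inf_j\inf r_{Y_j}>0$. Then $X=\widehat X$ is a complete, locally compact length space, so its closed $d$-balls are compact. By (1), $d\le d_X$. Hence **$X$ is connected and complete hyperbolic** in this case.

## 3. Proofs of Theorem A and Corollary B

Apply §2 to $(M_j,x_0)$, with $x_0\in M_1$. Constant sequences define $\pi:M\to\widehat X$. Since $d_{M_j}\downarrow d_M$,
$$d(\pi x,\pi x')=d_M(x,x').\tag{2}$$
Non-collapsing gives $\pi(M)\subset X$, so $\pi$ is holomorphic. Put $Z=\pi(M)$.

**Local form and part 2.** Fix $x\in M$ and $c$-charts $\varphi_j$ of $M_j$ at $x$, with limit $\varphi$. By (2), $d(\pi\varphi_j(z),\pi x)\le d_{\mathbb B}(z,0)$. So for a fixed $\varepsilon>0$ the maps
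$$\beta_j=\varphi^{-1}\pi\varphi_j:\varepsilon\mathbb B\to\tfrac12\mathbb B$$
are defined, and they fix $0$. Let $\beta=\lim\beta_j$.

Suppose $\varphi(z)=\pi(y)$ with $|z|<\varepsilon$. Then $z_j=\varphi_j^{-1}(y)\to z$ and $\beta_j(z_j)=z$, so $\beta(z)=z$. Thus $\beta$ fixes $\varphi^{-1}(Z)\cap\varepsilon\mathbb B$ pointwise. In particular $\beta\circ\beta_j=\beta_j$ on a fixed neighbourhood of $0$, and hence $\beta\circ\beta=\beta$ there.

Put $Q=d\beta_0$ and $h=Q\beta+(I-Q)(\mathrm{id}-\beta)$. Then $dh_0=I$ and $h\circ\beta=Qh$; this is Cartan's linearization. After a fixed change of coordinates we may therefore assume that
$$\beta(u,v)=(u,0)\quad\text{on }3E,\qquad E=\mathbb B^{n-k}\times\mathbb B^k.$$
Then $\varphi^{-1}(Z)\cap3E\subset\{v=0\}$. So on $2E$ we have $\beta_j=(b_j,0)$, with $b_j(u,v)\to u$.

The maps $(u,v)\mapsto(b_j(u,v),v)$ have inverses $\gamma_j\to\mathrm{id}$ on $E$. The embeddings $\Phi_j=\varphi_j\gamma_j:E\to M_j$ satisfy
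$$\pi\Phi_j(u,v)=\varphi(u,0).$$
Hence $U:=Z\cap\varphi(E)=\varphi(\mathbb B^{n-k}\times0)$, and $Z$ is a locally closed complex submanifold of $X$. Identify $U$ with $\mathbb B^{n-k}$. By Lemma 2, each compact subset of $W=\pi^{-1}(U)$ lies in $\Phi_j(E)$ for almost all $j$, and
$$\Phi_j^{-1}=(\pi,v_j),\qquad v_j\to0\ \text{ locally uniformly on }W.\tag{3}$$

So $\pi:M\to Z$ is a submersion, and $k$ is constant because $M$ is connected. By (3), a subsequence of the relatively compact balls $\Phi_j(u,\frac12\mathbb B^k)$ exhausts the fibre over $u$. Since $dv_j\to0$, the Kobayashi metric of the fibre vanishes.

**Part 1.** By (1), $d\le d_Z$ on $Z$. Together with (2) this gives $d_M\le\pi^*d_Z\le d_M$. So $d_Z=d$, and $Z$ is hyperbolic.

Let $\xi\in T_xM$. Suppose $f:\Delta\to Z$ satisfies $f(0)=\pi x$ and $\lambda f'(0)=d\pi(\xi)$, with $\lambda>0$. By Lemma 2, the constant jets $(x,\xi/\lambda)$ converge in a limit chart to the jet of $f$. Lemma 3 gives discs $\rho\Delta\to M_j$ with this jet, so $F_M(x;\xi)\le\lambda/\rho$. Hence $F_M\le\pi^*F_Z$. The reverse inequality holds because $\pi$ is holomorphic.

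**Part 3.** Let $k=1$. Fix an index $i$, and put $s(u)=\Phi_i(u,0)$ and $e(u)=\partial_v\Phi_i(u,0)$. Define
$$h_j(y)=\frac{v_j(y)-v_j(s(\pi y))}{dv_j(e(\pi y))}.$$
Given a compact set $K\subset W$, use (3) to choose $l$ with $K\cup s(\pi K)\subset\Phi_l(\pi K\times\frac14\Delta)$.

For almost all $j$ and all $u\in\pi K$, the function $h_j(\Phi_l(u,\cdot))$ is univalent on $\frac12\Delta$. It vanishes at a point of $\frac14\Delta$, where its derivative is $1/dv_l(e(u))$. Koebe's distortion theorem therefore bounds $h_j$ on $K$, independently of $j$.

So $h=\lim h_j$ is holomorphic on $W$, and $dh(e)=1$. By Hurwitz's theorem, $h$ is injective on each fibre. By part 2 and uniformization, each fibre is biholomorphic to $\mathbb C$, so $h$ maps it onto $\mathbb C$. Thus $(\pi,h):W\to U\times\mathbb C$ is biholomorphic.

**Part 4.** Now closed balls in $X$ are compact. By (2) and $d_M\le d_{M_j}$, the formula
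$$\alpha([x_j])=\lim\pi(x_j)$$
defines a $1$-Lipschitz map $X\to\overline Z$. It is holomorphic, because $\alpha\varphi$ is the locally uniform limit of the maps $\pi\varphi_j$. Since $\alpha\pi=\pi$, it is a retraction onto $\overline Z$. By Cartan's linearization, $\overline Z$ is a submanifold, and $\alpha:X\to\overline Z$ is a submersion along $\overline Z$.

Take $z\in\overline Z$ and a limit chart $\varphi$ at $z$. The maps $\pi\varphi_j:\mathbb B\to\overline Z$ converge to $\alpha\varphi$, which is a submersion at $0$ with value $z$. So their images contain $z$, and $z\in Z$. Hence $Z=\overline Z$.

If $k=0$, then $Z$ is open and closed in $X$ and the fibres are points. So $M\cong X$.

**The converse.** A $\mathbb C$-bundle $\pi:M\to Z$ is an affine bundle. Choose a smooth section $s$ and a Hermitian metric on the associated line bundle. Put $M_j=\{y:|y-s(\pi y)|<j\}$.

Given $x$, take a small trivializing coordinate ball $V\supset B_Z(\pi x,2\rho)$, with $x=(0,0)\in V\times\mathbb C$. The set $M_j\cap\pi^{-1}V$ contains $B_{M_j}(x,2\rho)$. For large $j$ it lies between $V\times cj\Delta$ and $V\times Cj\Delta$, with $c,C>0$ fixed. Lemma 1 gives $\liminf r_{M_j}(x)>0$. ∎

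**Proof of Corollary B.** By hypothesis there is $s>0$ such that, for every $j$ and every $x\in M_j$, some embedding $M_j\to\mathbb B$ sends $x$ to $0$ and has image containing $s\mathbb B$. By Lemma 1 the exhaustion is uniform.

Let $g_j$ be such embeddings for $x_0$, and put $g([x_j])=\lim g_j(x_j)$. In each limit chart, $g$ is a limit of injective holomorphic maps. In the chart given by Lemma 1(b) at $x_0$, it is $z\mapsto stz$. Since $X$ is connected, Hurwitz's theorem shows that $g$ is a local biholomorphism.

If $g$ took the same value at two points, then $g_j$ would take this value in two disjoint charts, which is impossible. So $X\cong g(X)$ is a bounded complete hyperbolic domain, hence pseudoconvex. Therefore $Z$ is Stein.

By Cartan's Theorem B, an affine bundle over $Z$ has a holomorphic section, so it is a line bundle. If the $M_j$ are contractible, then so are $M$ and $Z$, and the line bundle is trivial. ∎

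## 4. Proof of Theorem C

Here $X$ is the limit of $(\Omega,p_j)$, where $p_j$ corresponds to $x_0\in M_j$.

A *scaling* of $(\Omega,p_j)$ with *model* a domain $D\subset\mathbb C^n$ is a sequence of injective holomorphic maps $\sigma_j:D_j\to\Omega$, with $D_j\subset\mathbb C^n$ open, such that:

- each compact subset of $D$ eventually lies in $D_j$;
- $\sigma_j^{-1}(p_j)$ converges to a point $q\in D$;
- for some $t\in(0,1]$, the following holds.

> **(N)** Suppose that, along a subsequence, $f_j:\Delta\to\Omega$ are holomorphic and $\sigma_j^{-1}f_j(0)$ converges in $D$. Then $\sigma_j^{-1}f_j$ is eventually defined on $t\Delta$, and a further subsequence converges locally uniformly to a map $t\Delta\to D$.

**Lemma 4.** *Let $\Omega$ be a hyperbolic domain. Suppose every sequence leaving all compact subsets has a subsequence with a scaling. Then $\inf r_\Omega>0$, and the limit $X$ along any sequence with a scaling is biholomorphic to the model.*

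*Proof.* By (N), $F_\Omega(\sigma_j z;d\sigma_jv)\ge c|v|$ for $z$ near $q$ and large $j$. So there are charts at $p_j$ with a fixed constant, and $\liminf r_\Omega(p_j)>0$. On compact sets, $r_\Omega$ is bounded below by hyperbolicity. Hence $\inf r_\Omega>0$, and there are $c$-charts at every point for a single $c$.

Let $\sigma=[\sigma_j]:D\to X$. Suppose $x=[x_j]$ satisfies $d(x,\sigma(a))<cs$, where $s<t$. By Lemma 1(a), there are discs $f_j$ with $f_j(0)=\sigma_j(a)$ and $f_j(s_j)=x_j$, where $0\le s_j<s$. By (N), the points $\sigma_j^{-1}(x_j)$ have an $\omega$-limit $b\in D$, and then $x=\sigma(b)$.

So $\sigma(D)$ contains its own $ct$-neighbourhood. Since $X$ is connected, $\sigma(D)=X$. If $\sigma(a)=\sigma(b)$, take $x_j=\sigma_j(b)$ above. Then $s_j\to0$ along a subsequence, and (N) gives $a=b$. ∎

If $\inf r_\Omega>0$, then $\Omega$ is complete hyperbolic by Lemma 1, hence taut. So when $p_j$ converges in $\Omega$, the identity is a scaling and $X\cong\Omega$. From now on, $p_j$ leaves all compact subsets.

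For Levi corank one domains, the scalings and the normality (N) are those used in [BBMV, §3], so that case also falls under Theorem A.

### (a) Convex domains

By Frankel's compactness theorem [Fra], there are affine automorphisms $A_j$ with $A_jp_j=0$ such that a subsequence of $A_j\Omega$ converges, in the local Hausdorff sense, to a convex domain $D\ni0$ containing no complex line. By [Zi, Proposition 4.2], discs in $A_j\Omega$ whose centres converge in $D$ have a subsequence converging to a disc in $D$. So $\sigma_j=A_j^{-1}$ is a scaling.

### (b) Strongly pseudoconvex faces

We extend the two-dimensional scaling of [KY]. Let $p_j\to p\in\partial\Omega$, and let $\rho_1,\dots,\rho_l$ be the functions vanishing at $p$. We may assume they are strictly plurisubharmonic near $p$. Suppressing the index $j$, put $\delta_i=-\rho_i(p_j)$. Passing to a subsequence and relabelling, assume $\delta:=\delta_1=\min\delta_i$.

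For $i\le l$, let $w_i$ be the Levi polynomial of $\rho_i$ at $p_j$. Complete these by fixed linear forms in $z-p_j$ to coordinates $w$ on a fixed small neighbourhood $U$ of $p$. Uniformly in $j$, on $U$,
$$\rho_i=-\delta_i+\operatorname{Re}w_i+H_{ij}(w)+o(|w|^2)\ \ge\ -\delta_i+\operatorname{Re}w_i+c|w|^2,\tag{4}$$
where the Hermitian forms $H_{ij}$ converge to positive definite forms $H_i$.

Put $w_i=\tau_i\zeta_i$, where $\tau_i=\min(\delta_i,\sqrt\delta)$ for $i\le l$ and $\tau_i=\sqrt\delta$ for $i>l$. Let $\sigma_j$ be the inverse of $\zeta|_{\Omega\cap U}$. Along a subsequence,
$$\delta/\delta_i\to\alpha_i\in[0,1],\qquad\delta_i/\sqrt\delta\to\beta_i\in[0,\infty].$$
Let $E$ be the diagonal matrix with entries $\lim\tau_i/\sqrt\delta$. Then $\rho_i/\delta_i$ converges locally uniformly in $\zeta$ to
$$R_i(\zeta)=-1+\min(1,1/\beta_i)\operatorname{Re}\zeta_i+\alpha_iH_i(E\zeta).$$
Put $D=\{R_1<0,\dots,R_l<0\}$.

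We check (N). Since $\Omega$ is bounded, $f_j(t\Delta)\subset U$ for a fixed $t$ and large $j$. If $\beta_i=0$, then (4) gives $\operatorname{Re}\zeta_i<1$, so the functions $\zeta_i\circ f_j$ are locally bounded. This includes $i=1$. Also by (4), $c|w|^2/\delta\le1-\operatorname{Re}\zeta_1$, which bounds the remaining coordinates. Any limit $f$ satisfies $R_i\circ f\le0$ and $R_i(f(0))<0$. By the maximum principle, $f$ maps into $D$.

It remains to identify $D$. Note that $\alpha_i>0$ forces $\beta_i=0$.

- The variables with $\alpha_i>0$ become the variables $w$ of the statement.
- Those with $\alpha_i=\beta_i=0$ give half-plane factors.
- The others give $u=E\zeta$, with a constraint $\operatorname{Re}u_i<\beta_i$ whenever $0<\beta_i<\infty$.

Translating $u$ and absorbing affine terms into $w$ gives the stated form.

### (c) Levi-flat faces

**Local estimates.** Let $q\in\partial\Omega$ lie on exactly the faces $1,\dots,l$. Choose affine coordinates with $q=0$ and $\rho_i=\operatorname{Re}z_i+O(|z|^2)$. Put $z''=(z_{l+1},\dots,z_n)$. Near $0$, the Levi leaves of the $i$-th face form a smooth family of graphs $z_i=g_i$, with $g_i$ holomorphic in the other variables.

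For $x\in\Omega$ near $0$, choose in each face the leaf through the point nearest to $x$. Then
$$w=(z_1-g_1,\dots,z_l-g_l,z'')$$
is a holomorphic coordinate system on a fixed small neighbourhood $U$ of $0$. Since $\rho_i$ vanishes on $\{w_i=0\}$, we can write
$$\rho_i=\operatorname{Re}(A_iw_i),\qquad|A_i-1|<\tfrac12,$$
where $A_i$ is smooth and depends smoothly on $x$. By the choice of leaf, $|w_i(x)|\asymp|\rho_i(x)|$.

On $\Omega\cap U$, the function $w_i$ omits $[0,\infty)$. Discs in $\Omega$ centred near $0$ map a fixed $t\Delta$ into $U$. So for $y\in\Omega$ near $0$,
$$F_\Omega(y;v)\ge c\Big(|v|+\sum_{i\le l}\frac{|dw_i(v)|}{|w_i(y)|}\Big).\tag{5}$$

For a fixed small $\varepsilon$, the $w$-polydisc about $x$ with radii $\varepsilon|\rho_i(x)|$ for $i\le l$, and $\varepsilon$ for $i>l$, lies in $\Omega$. By (5), it yields a chart at $x$ with a uniform constant. Compactness of $\overline\Omega$ gives $\inf r_\Omega>0$.

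Taking $y=x$ in (5) gives $|d\rho_i(v)|\le C|\rho_i(x)|F_\Omega(x;v)$. By compactness again, every $\log|\rho_i|$ is Lipschitz for $d_\Omega$.

**The map to a leaf.** Let $p_j\to p$, where $p$ lies on exactly the faces $1,\dots,l$. Limits below are taken along $\omega$. By the Lipschitz property, the holomorphic map $\Pi([x_j])=\lim x_j$ sends $X$ into the stratum
$$\{\rho_i=0\ (i\le l),\ \ \rho_i<0\ (i>l)\}.$$
This stratum is foliated by intersections of Levi leaves, and its complex tangent spaces are the tangent spaces of that foliation. So $\Pi$ is a holomorphic map into the leaf $L$ through $p$.

**Local triviality.** Take $q\in L$, coordinates at $q$ as above, and a small plaque $V=\{|z''|<\varepsilon\}$ through $q$. Let $x=[x_j]\in\Pi^{-1}(V)$. Use the coordinates $w$ attached to $x_j$; the chosen leaves converge to those through $q$. Put $\zeta_i=w_i/|\rho_i(x_j)|$, and let $\sigma_j$ be the inverse of $(\zeta,z'')$. Then
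$$\rho_i\circ\sigma_j/|\rho_i(x_j)|\to\operatorname{Re}\big(a_i(z'')\zeta_i\big)$$
locally with all derivatives, where $a_i$ is smooth and $|a_i-1|\le\frac12$.

The limit hypersurface is Levi-flat. Away from $\zeta_i=0$ it is locally given by $\arg\zeta_i+\arg a_i(z'')=\text{const}$, so $\arg a_i$ is pluriharmonic. Write $\arg a_i=\operatorname{Im}h_i$ with $h_i$ holomorphic, and put
$$D_\varepsilon=\{|z''|<\varepsilon,\ \operatorname{Re}(e^{h_i(z'')}\zeta_i)<0\ (i\le l)\}\cong V\times\Delta^l.$$
The map $\sigma=[\sigma_j]:D_{2\varepsilon}\to X$ is holomorphic, and $x\in\sigma(D_\varepsilon)$. The composite $\Pi\sigma$ is the projection to the plaque with coordinate $z''$.

Consider discs $f_j$ centred at $\sigma_j(a)$, where $a\in D_\varepsilon$. For a fixed small $t$, on $t\Delta$ we have $|z''\circ f_j|<3\varepsilon/2$, and $\zeta_i\circ f_j$ omits $[0,\infty)$. By Montel's theorem and the maximum principle, $\sigma_j^{-1}f_j$ converges to a map into $D_{2\varepsilon}$.

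The argument of Lemma 4 now shows that $\sigma$ is injective on $D_\varepsilon$, and that the $ct$-neighbourhood of $\sigma(D_\varepsilon)$ lies in $\sigma(D_{2\varepsilon})$. Since $\sigma(D_{2\varepsilon})\cap\Pi^{-1}(V)=\sigma(D_\varepsilon)$, this set is open and closed in $\Pi^{-1}(V)$. So every component of $\Pi^{-1}(V)$ is isomorphic over $V$ to $V\times\Delta^l$.

It follows that the components of the fibres of $\Pi$ form a covering $L'\to L$, and that $X\to L'$ is a $\Delta^l$-bundle. A holomorphic family of automorphisms of a bounded domain is locally constant, so the bundle is flat.

If $\Omega$ is simply connected and $M$ is hyperbolic, then $X\cong M$ is simply connected. So $L'=\widetilde L$ and the bundle is trivial.

### (d) The symmetrized polydisc

View $\mathbb G_n$ as the space of effective divisors of degree $n$ in $\Delta$. Label the points of $p_j$, and pass to a subsequence along which their mutual hyperbolic distances converge in $[0,\infty]$. The points then split into clusters of sizes $n_1,\dots,n_r$, which have bounded diameter and diverge from one another. Choose $g_{ij}\in\operatorname{Aut}\Delta$ so that, along a further subsequence, the image of the $i$-th cluster under $g_{ij}^{-1}$ converges in $\mathbb G_{n_i}$.

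Choose $R_j\to\infty$ so that the discs $B_\Delta(g_{ij}(0),R_j)$ are disjoint. For divisors $E_i$ of degree $n_i$ supported in $B_\Delta(0,R_j)$, put
$$\sigma_j(E_1,\dots,E_r)=\sum_i g_{ij}(E_i).$$
This map is injective and holomorphic.

Let $f:\Delta\to\mathbb G_n$ be holomorphic, and let $\lambda\in f(\zeta_0)$ with $|\zeta_0|<\frac12$. The holomorphic function
$$\zeta\mapsto\prod_{\mu\in f(\zeta)}\frac{\mu-\lambda}{1-\bar\lambda\mu}$$
maps $\Delta$ to $\Delta$ and vanishes at $\zeta_0$. By Schwarz's lemma, one of its factors has modulus less than $2^{-1/n}$ at $\zeta=0$. So $\lambda$ lies within a fixed hyperbolic distance of a point of $f(0)$.

For discs as in (N) and $|\zeta|<\frac12$, the points of $f_j(\zeta)$ therefore stay in discs of fixed radius about the $g_{ij}(0)$. By continuity, the $i$-th disc contains $n_i$ of them. So $\sigma_j^{-1}f_j(\frac12\Delta)$ stays in a compact subset of $\prod\mathbb G_{n_i}$. This proves (N) and completes the proof of Theorem C. ∎

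## 5. Proof of Theorem D

Necessity follows from Theorems A and C(d).

**Distinctness.** By [EZ], $\operatorname{Aut}\mathbb G_m=\operatorname{Aut}\Delta$, acting on divisors. By H. Cartan's theorem on products of bounded domains, the identity component of $\operatorname{Aut}\prod\mathbb G_{n_i}$ is $(\operatorname{Aut}\Delta)^r$. A circle subgroup of its $i$-th simple factor has fixed set of codimension $n_i$. So the manifold determines the partition.

**Reduction of sufficiency.** Write $Y\succ Y'$ if each compact subset of $Y'$ lies in an open set biholomorphic to $Y$. This relation is transitive and passes to products. Each compact subset of $\mathbb G_n$ lies in a relatively compact copy of $\mathbb G_n$, so $\mathbb G_n\succ Y'$ implies that $\mathbb G_n$ exhausts $Y'$. It therefore suffices to prove
$$\mathbb G_n\succ\mathbb G_a\times\mathbb G_b\qquad(a+b=n).$$

For $0\le\theta<\pi/2$, let $\Sigma_\theta$ be the closed sector $|\arg x|\le\pi/2-\theta$, including $0$. Let $S_d(\theta)$ be the space of polynomials of degree $d$ with no zero in $\Sigma_\theta$, modulo scalars. Call the elements of $S_d=S_d(0)\cong\mathbb G_d$ *stable*.

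Applying a power map to the roots gives biholomorphisms $S_d\to S_d(\theta)$ which tend to the identity as $\theta\to0$. So it suffices to fix $\theta>0$ and find embeddings $S_n\to S_a(\theta)\times S_b(\theta)$ whose images contain any given compact subset of $S_a\times S_b$.

**Three facts.** Let $Q=\sum q_kx^k=q_d\prod(x+\lambda_i)$ be stable, so that $\operatorname{Re}\lambda_i>0$. Put $\|Q\|_x=\sum|q_k||x|^k$.

**(F1)** On $\Sigma_\theta$ we have $|Q(x)|\ge\sin^d(\theta/2)\,\|Q\|_x$. Indeed, $|x+\lambda_i|\ge\sin(\theta/2)(|x|+|\lambda_i|)$ there.

**(F2)** All $q_k$ are nonzero, and $\operatorname{Re}(q_k/q_{k-1})>0$. Indeed, $Q^{(k-1)}$ is stable by the Gauss–Lucas theorem, and its logarithmic derivative at $0$ is $kq_k/q_{k-1}$.

**(F3)** (Laguerre.) For real $N\ge d$, the polynomial $Q-xQ'/N$ is stable. Its degree is $d$ if $N>d$, and $d-1$ if $N=d$. Indeed, it does not vanish at $0$, and
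$$\frac{x(NQ-xQ')}{Q}=(N-d)x+\sum_i\Big(\frac1x+\frac1{\lambda_i}\Big)^{-1}$$
has positive real part when $\operatorname{Re}x\ge0$ and $x\ne0$.

**A family of truncations.** Put $\mu_d(s,k)=\prod_{N=d+1}^n(1-sk/N)$. This is positive for $s\in[0,1]$ and $k\le d$. For $P=\sum p_kx^k\in S_n$ and complex $s$ near $[0,1]$, define
$$T_s(P)=\Big(\sum_{k=0}^a\mu_a(s,k)p_kx^k,\ \ \sum_{k=0}^b\mu_b(s,k)p_{n-k}x^k\Big).$$

*Claim. For sufficiently small $\eta>0$, we have $T_s(P)\in S_a(\theta)\times S_b(\theta)$ in each of these cases:*

1. *$|s-1|<\eta$;*
2. *$\operatorname{dist}(s,[0,1])<\eta$, and $|p_k/p_a|<\eta$ for all $k\ne a$.*

Reversing the coefficients preserves stability, so it suffices to treat the first component.

In case 1, the first component of $T_1(P)$ is stable, by (F3) applied with $N=n,n-1,\dots,a+1$. Passing to $T_s(P)$ multiplies its coefficients by factors $1+O(\eta)$. By (F1), no zero appears in $\Sigma_\theta$.

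In case 2, normalize $p_a=1$. As $\eta\to0$, exactly $a$ roots of $P$ tend to $0$ and the others tend to $\infty$. So $P=QR$, where $Q$ is stable of degree $a$, $R(0)=1$, and the coefficients of $Q-x^a$ and $R-1$ are $o(1)$.

For $i\le k\le a$ we have $|q_i||x|^k\le\|Q\|_x$. For $|x|\le1$ this is clear, and for $|x|\ge1$ it follows from $|q_i|\le|q_a|$. Hence
$$\sum_{k\le a}|p_k-q_k||x|^k=o(1)\|Q\|_x$$
uniformly in $x$. Let $s_0\in[0,1]$ be nearest to $s$. By (F3), $Q^*=\sum\mu_a(s_0,k)q_kx^k$ is stable, and $\|Q^*\|_x\asymp\|Q\|_x$. The first component of $T_s(P)$ differs from $Q^*(x)$ by $o(1)\|Q^*\|_x$. Now (F1) proves the claim.

**The embedding.** By (F2), the coordinates $z_k=\log(p_k/p_{k-1})$ embed $S_n$ in the convex tube $\mathcal T=\{|\operatorname{Im}z_k|<\pi/2\}$. Write $p_k/p_a=e^{L_k(z)}$, where $L_k$ is linear with integer coefficients. Put
$$s(z)=1-\prod_{k\ne a}\Big(1+\frac4\eta e^{\varepsilon L_k(z)}\Big)^{-1}.$$
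For small $\varepsilon>0$, each factor has modulus at most $1$, argument $O(\varepsilon)$ and gradient $O(\varepsilon)$, uniformly on $\mathcal T$. So $\operatorname{dist}(s,[0,1])=O(\varepsilon)$ and $|ds|=O(\varepsilon)$.

Take $\varepsilon$ so small that also $\eta^\varepsilon>\frac12$. If some $|p_k/p_a|\ge\eta$ with $k\ne a$, then $|s-1|<\eta$. By the claim,
$$T(P)=T_{s(z(P))}(P)$$
is a holomorphic map $S_n\to S_a(\theta)\times S_b(\theta)$.

The ratios of consecutive coefficients of $T_s(P)$ determine the numbers $e^{z_k+\Lambda_k(s)}$ for $1\le k\le n$, where $\Lambda$ is holomorphic near $[0,1]$ and real on $[0,1]$. For small $\varepsilon$ the exponents have imaginary parts in $(-\pi,\pi)$. So $T(P)$ determines $z+\Lambda(s(z))$. The map $\Lambda\circ s$ has Lipschitz constant $O(\varepsilon)$ on the convex set $\mathcal T$. Fix $\varepsilon$ so that this constant is less than $1$. Then $T$ is injective.

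**Its image.** For monic $(Q,R)\in S_a\times S_b$ and $\tau>0$, put
$$P_\tau(x)=\tau^aQ(x/\tau)\cdot(\tau x)^bR\big(1/(\tau x)\big)\in S_n.$$
As $\tau\to0$ we have $P_\tau\to x^a$, so $s(z(P_\tau))\to0$. Also $\tau^{-a}P_\tau(\tau x)\to Q(x)$, and the corresponding statement for the reversed polynomial gives $R$.

Let $\delta_\tau$ be the automorphism of $S_a(\theta)\times S_b(\theta)$ that divides all roots by $\tau$. We have shown that the holomorphic maps $(Q,R)\mapsto\delta_\tau T(P_\tau)$ converge to the identity, locally uniformly on $S_a\times S_b$. So $\delta_\tau T(S_n)$ contains any given compact subset of $S_a\times S_b$ when $\tau$ is small. ∎

## 6. Examples

**Finite type does not suffice.** The domain
$$\Omega=\{|w|^2+|z_1z_2|^2+|z_1|^6+|z_2|^6<1\}$$
is bounded and pseudoconvex with smooth real-analytic boundary, so it has finite type. For $0<a<1$, put
$$g_a(w,z)=\Big(\frac{w-a}{1-aw},\ \frac{(1-a^2)^{1/4}}{(1-aw)^{1/2}}\,z\Big),\qquad\lambda=\frac{1-a^2}{|1-aw|^2}.$$
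Then $g_a\in\operatorname{Aut}(\Delta\times\mathbb C^2)$, and
$$g_a^{-1}\Omega=\{|w|^2+|z_1z_2|^2+\lambda^{1/2}(|z_1|^6+|z_2|^6)<1\}.$$
Let $a\to1$, and use the copies $t\Omega\Subset\Omega$ to obtain a nested sequence. We see that $\Omega$ exhausts $M=\{|w|^2+|z_1z_2|^2<1\}$.

Cauchy's estimates for $w$ and $z_1z_2$ give $F_M(0;(\xi_0,\xi_1,\xi_2))\ge\max(|\xi_0|,|\xi_1\xi_2|^{1/2})$. Both $z$-axes lie in $M$. So the zero set of $F_M(0;\cdot)$ is a union of two lines, which is not a vector space.

**Corank two need not give a bundle.** This example uses a rescaling device from [For, §10]. Let $S\ni0$ be a Short $\mathbb C^2$ [Fo]: a domain $S=\bigcup S_j\subset\mathbb C^2$, an increasing union of balls, with $d_S\equiv0$ and $S\not\cong\mathbb C^2$. Biholomorphisms $f_j:S_j\to\mathbb B^2$ fixing $0$ tend to $0$ locally uniformly. Put
$$M=\{(t,z)\in\Delta\times\mathbb C^2:\ tz\in S\}.$$
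The maps $(t,v)\mapsto(t,f_j^{-1}(tv)/t)$ embed $\Delta\times\mathbb B^2$ in $M$. Their inverses $(t,f_j(tz)/t)$ converge to $(t,0)$ on compact sets. So $\Delta\times\mathbb B^2$ exhausts $M$, and $\pi(t,z)=t$. The fibre over $0$ is $\mathbb C^2$, while every other fibre is biholomorphic to $S$.

**The affine limits in Theorem C(a) are needed.** Consider the strictly convex domain $\Omega=\{|w|^2+|z|^2+|z|^4<1\}$. Automorphisms of $\mathbb B^2$ carry it to $\{|w|^2+|z|^2+\lambda|z|^4<1\}$, with $\lambda$ as above. So $\Omega$ exhausts $\mathbb B^2$. It is circular and is not a linear image of the ball, so $\Omega\not\cong\mathbb B^2$ by Cartan's theorem. Thus the conclusion $M\cong\Omega$ in Theorem 1.1(iv) of the arXiv version of [BBMV] does not hold as stated.
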